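\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}[section]
\newtheorem{mlem}[mthm]{Lemma}
\newtheorem{mprop}[mthm]{Proposition}
\theoremstyle{definition}
\newtheorem{mdef}[mthm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Nilp}{\mathrm{Nilp}_u}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\hplus}{\mathbin{\widehat{+}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
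\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sing}{SS}

\title{Collisions of Nilpotent Higgs Fields for All Groups and Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the reductive groups $G$ and genera $g$ for which the completed self-sum of the universal nilpotent cone is non-characteristic over the moduli of curves. This holds exactly when $g=0$, when $g=1$ and all simple factors of $G$ have type $\mathsf A_1$ or $\mathsf A_2$, and when $g\ge 2$ and all simple factors have type $\mathsf A_1$. We also answer a question of Kj\ae rsgaard: tensor products and $\sHom$-sheaves of Betti automorphic sheaves are always non-characteristic if and only if $g\le 1$ or all simple factors have type $\mathsf A_1$.
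\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $0$. Write $\Bun_G\to\Mg$ for the stack of smooth proper connected curves of genus $g$ equipped with a $G$-bundle. Nadler and Yun \cite{NY21,NY26} assembled the global nilpotent cones of all these curves into a closed conic Lagrangian $\Nilp\subset T^*\Bun_G$, the universal nilpotent cone. We call a covector \emph{characteristic} if it is non-zero and pulled back from $\Mg$. A cone, or a sheaf, is \emph{non-characteristic} if the cone, or the singular support, contains no such covector.

Kj\ae rsgaard proved that the completed sum $\Nilp\hplus\Nilp$ is non-characteristic when $G$ has semi-simple rank $1$, and that this fails for $\mathrm{GL}_n$ when $n\ge3$ and $g\ge4$ \cite[Propositions 1.1 and 1.3]{Kj}. Our first result decides all cases.

\begin{mthm}\label{thm:cone}
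The cone $\Nilp\hplus\Nilp\subset T^*\Bun_G$ is non-characteristic over $\Mg$ if and only if one of the following holds:
\begin{enumerate}
\item $g=0$;
\item $g=1$ and every simple factor of $G$ has type $\mathsf A_1$ or $\mathsf A_2$;
\item $g\ge2$ and every simple factor of $G$ has type $\mathsf A_1$.
\end{enumerate}
\end{mthm}

For $k=\CC$, the completed sum bounds the singular support of $\cF\otimes\cG$ and $\sHom(\cF,\cG)$ whenever $\cF$ and $\cG$ are automorphic, that is, have singular support in $\Nilp$. A characteristic covector in this upper bound need not be seen by any sheaf. Accordingly, \cite[Question 1.4]{Kj} asks whether these two sheaves are non-characteristic for every $G$. Our second result answers this question.

\begin{mthm}\label{thm:sheaf}
Let $k=\CC$. The following are equivalent:
\begin{enumerate}
\item $\cF\otimes\cG$ is non-characteristic over $\Mg$ for all $\cF,\cG\in\mathrm{Sh}_{\Nilp}(\Bun_G)$;
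\item $\sHom(\cF,\cG)$ is non-characteristic over $\Mg$ for all $\cF,\cG\in\mathrm{Sh}_{\Nilp}(\Bun_G)$;
\item $g\le1$, or every simple factor of $G$ has type $\mathsf A_1$.
\end{enumerate}
When these conditions fail, there are counterexamples with $\cF$ and $\cG$ constructible.
\end{mthm}

Thus the statement about cones and the statement about sheaves are equivalent for $g\ge2$, and they differ for $g=1$. For $\mathrm{GL}_n$ with $n\ge4$, the completed sum has characteristic covectors over $\mathcal M_1$, and no tensor product or $\sHom$-sheaf of automorphic sheaves realizes them.

\subsection{Lie algebra analogue}
The lift of a nilpotent Higgs field to $\Nilp$ is obtained by pulling back a $1$-form $\Theta$ from the nilpotent cone of $\fg$. Theorem \ref{thm:cone} asks whether two nilpotent Higgs fields that agree modulo $t^m$ give values of $\Theta$ that agree modulo $t^m$. This is clear near a regular nilpotent element, which takes care of $\mathfrak{sl}_2$.

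For $\mathfrak{sl}_3$, a slice to the subregular orbit is the surface $uu'=w^3$. On it $\Theta$ is a multiple of $w\dlog u$, up to a multiple of $dw$. If $u,u',w,f$ are functions of one variable, then the points
\[(t^3u,\ t^3u',\ t^2w)\qquad\text{and}\qquad(t^3fu,\ t^3f^{-1}u',\ t^2w)\]
agree modulo $t^3$, while the values of $\Theta$ differ by a multiple of $t^2w\dlog f$. The difficulty is to decide when such a pair exists on a complete curve.

\subsection{Idea of the proofs}
For $g\ge2$ we can take $w$ to be a holomorphic $1$-form. For $g=1$, the function $w$ must be allowed to have poles. In type $\mathsf A_2$ we rule this out by writing $w$, to sufficient precision, as a ratio of two traces that are global functions. In types $\mathsf B_2$ and $\mathsf G_2$ the poles can be removed by a gauge transformation, and we obtain an example on the curve $y^2=w^4+1$.

For Theorem \ref{thm:sheaf} in genus $1$, we contract $\Bun_G$ locally onto its Harder--Narasimhan strata and reduce to semistable bundles. For $g\ge2$, the same contraction shows that condition (1) would make an Eisenstein sheaf non-characteristic after restriction to an open part of $\Bun_T$. We exclude this by computing the trace of a Chevalley involution on its stalk at a $2$-torsion bundle. The trace jumps at hyperelliptic curves when $g\ge3$, and at bielliptic curves when $g=2$.

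\subsection{Earlier work}
The completed sum on a stack and the use of collisions come from \cite{Kj}. A description of $\Nilp$ by a canonical $1$-form is the subject of \cite{Kj2}; Lemma \ref{lem:theta} gives the elementary formula we need, and we claim no novelty for it. From the proof of local constancy of the automorphic category by F\ae rgeman and Kj\ae rsgaard \cite{FK} we use one statement, recalled as Theorem \ref{thm:FK}. The contracting actions in Section \ref{sec:one} are those of Drinfeld and Gaitsgory \cite{DG}, and our chart for semistable bundles is in the spirit of Li and Nadler \cite{LN}.

\section{The Defect of a Collision}

Fix a maximal torus and a Borel subgroup $T\subset B$. Let $N$ be the unipotent radical of $B$ and $\fn$ its Lie algebra. We identify $\fg$ with $\fg^\vee$ by a non-degenerate invariant form $\langle\ ,\ \rangle$. Put $R=k[[t]]$ and $R_m=R/t^m$. For a family of curves, $\Omega$ denotes the relative differentials.

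\subsection{A formula for the nilpotent lift}
As in \cite[Section 2]{Kj}, a covector of $\Bun_G$ at $(X,P)$ is a global section $v$ of the middle term of
\[0\to\Omega^{\otimes2}\to\At(P)^\vee\otimes\Omega\to\fg_P\otimes\Omega\to0.\]
Its image $\phi$ on the right is the underlying Higgs field, and $v$ is pulled back from $\Mg$ exactly when $\phi=0$. Over a field, $v$ belongs to $\Nilp$ exactly when it vanishes on $\At(P_B)$ for some $B$-reduction $P_B$.

A local section $\sigma$ of $P$ splits the sequence, so that $v=(\phi,q)$ with $q$ a quadratic differential. Replacing $\sigma$ by $\sigma h$ replaces this pair by
\begin{equation}\label{eq:gauge}
\bigl(\Ad(h)^{-1}\phi,\ q+\langle\phi,dh\,h^{-1}\rangle\bigr).
\end{equation}

Let $L\supset k$ be a field with a $k$-derivation $d:L\to L\,dz$. For a nilpotent $\psi\in\fg\otimes L$, there is $h\in G(L)$ with $\Ad(h)^{-1}\psi\in\fn\otimes L$, by the Jacobson--Morozov theorem and since $G$ is split. Put
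\[\Theta(\psi)=\langle\psi,dh\,h^{-1}\rangle.\]

\begin{mlem}\label{lem:theta}
The form $\Theta(\psi)$ is independent of $h$ and of $B$, and it vanishes for $\psi\in\fg$. For $c\in L$ and $h\in G(L)$,
\begin{equation}\label{eq:theta}
\Theta(c\,\Ad(h)\psi)=c\,\Theta(\psi)+c\,\langle\psi,h^{-1}dh\rangle.
\end{equation}
If $L$ is the fraction field of a discrete valuation ring $A\supset k$ with $dA\subset A\,dz$, and $\psi\in\fg\otimes A$, then $\Theta(\psi)\in A\,dz$.
\end{mlem}
\begin{proof}
Replacing $h$ by $hh'$ adds $\langle\Ad(h)^{-1}\psi,dh'\,h'^{-1}\rangle$ to $\langle\psi,dh\,h^{-1}\rangle$. This term vanishes if $h'\in G(k)$, or if $h'\in B(L)$ and $\Ad(h)^{-1}\psi\in\fn\otimes L$. By the Bruhat decomposition, a second admissible choice has the form $hb\dot wb'$ with $b,b'\in B(L)$ and $\dot w\in G(k)$. Then $hb$ and $hb\dot w$ are also admissible, and independence follows. Formula \eqref{eq:theta} is the Leibniz rule. For the last claim, the Iwasawa decomposition lets us choose $h\in G(A)$.
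\end{proof}

For a Higgs field $\phi=\psi\,\omega$, with $\omega$ a $1$-form, put $\Theta(\phi)=\Theta(\psi)\,\omega$. A rational $B$-reduction on a curve extends to the whole curve. So \eqref{eq:gauge} shows that a nilpotent Higgs field over a field has a unique lift $v\in\Nilp$, given in any rational trivialization by
\begin{equation}\label{eq:lift}
v=(\phi,-\Theta(\phi)).
\end{equation}
The same holds for a curve over $R$. Indeed, the lift on the generic fiber has no pole along the special fiber by Lemma \ref{lem:theta}, so it extends.

\subsection{Collisions}
In \cite[Definition 4.1]{Kj} the two lifts are required to agree. We use the following variant, in which only the Higgs fields are compared.

\begin{mdef}
A \emph{collision of order} $m\ge1$ consists of two triples $(X_i,P_i,\phi_i)$, $i=1,2$, and an isomorphism between their reductions modulo $t^m$. Here $X_i$ is a curve of genus $g$ over $R$, $P_i$ is a $G$-bundle on $X_i$, and $\phi_i$ is a nilpotent Higgs field. If $v_i$ is the nilpotent lift of $\phi_i$, the \emph{defect} of the collision is
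\[v_2-v_1\in H^0(X_1\otimes_RR_m,\Omega^{\otimes2}).\]
\end{mdef}

By \eqref{eq:lift}, the defect is $\Theta(\phi_1)-\Theta(\phi_2)$ modulo $t^m$, in any local trivializations that agree modulo $t^m$.

\begin{mprop}\label{prop:criterion}
The cone $\Nilp\hplus\Nilp$ is non-characteristic if and only if every collision has zero defect.
\end{mprop}
\begin{proof}
Let $U\to\Bun_G$ be a smooth chart with \'etale coordinates, and let $\Lambda\subset T^*U$ be the pullback of $\Nilp$. We unwind \cite[Definition 3.5]{Kj}, testing closures by arcs. A point $(x_0,\xi_0)$ lies in $\Lambda\hplus\Lambda$ exactly when there are two $R$-points $(x_i,\xi_i)$ of $\Lambda$ centered at $(x_0,0)$, and a non-zero $f\in tR$, with
\begin{equation}\label{eq:arcs}
x_2-x_1\equiv0,\qquad\xi_2-\xi_1\equiv f\xi_0\pmod{tf}.
\end{equation}
If $\xi_0$ is characteristic, then $\xi_1$ and $\xi_2$ have the same image modulo $tf$ in the relative cotangent bundle. They define a collision of order $\val(f)+1$ with defect $f\xi_0\ne0$.

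Conversely, take a collision whose defect has leading term $t^j\xi_0$, with $j<m$ and $\xi_0\neq0$. By smoothness we can lift $(X_1,P_1)$ to an arc $x_1$ in a chart, and then lift $(X_2,P_2)$ to an arc $x_2\equiv x_1\pmod{t^m}$ inducing the given isomorphism. Substitute $t^2$ for $t$, and then multiply both covectors by $t$. Now \eqref{eq:arcs} holds with $f=t^{2j+1}$.
\end{proof}

\begin{mlem}\label{lem:groups}
\begin{enumerate}
\item If every collision has zero defect for each simple factor of $G_{\mathrm{ad}}$, then the same holds for $G$.
\item Let $H$ be a simple adjoint group whose Lie algebra embeds in a simple factor of $\fg$. Suppose that $H$ has a collision with non-zero defect, and that the bundle on the special fiber lifts to the simply connected cover $\widetilde H$. Then $G$ has a collision with non-zero defect in the same genus.
\end{enumerate}
\end{mlem}
\begin{proof}
The form $\Theta$ is the sum of the corresponding forms for the simple factors, which gives (1). In (2), the map $\Bun_{\widetilde H}\to\Bun_H$ is smooth, so the whole collision lifts to $\widetilde H$. Induce it along $\widetilde H\to G$. The nilradical of a Borel subalgebra of $\mathfrak h$ lies in one of $\fg$, and $\langle\ ,\ \rangle$ restricts to a non-zero multiple of the Killing form of $\mathfrak h$. So the defect changes only by a non-zero scalar.
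\end{proof}

\section{Vanishing of the Defect}

Fix a collision of order $m$. Let $X_0$ be the special fiber, $F=k(X_0)$, and $A=F[[t]]$. Choose a non-constant $z\in F$, and lift it to rational functions on $X_1$ and $X_2$ that agree modulo $t^m$. By Hensel's lemma, this identifies the completed local rings of both $X_i$ at the generic point of $X_0$ with $A$. The identifications agree modulo $t^m$, and $d$ acts on the coefficients of a power series. We trivialize $P_1$ and $P_2$ over $A$, compatibly modulo $t^m$.

\subsection{Regular Higgs fields}
If $\phi_1\equiv0\pmod{t^m}$, the defect vanishes by Lemma \ref{lem:theta}. Otherwise we may divide both Higgs fields by a power of $t$ and lower $m$ accordingly. So, to prove that defects vanish, we may assume that $\phi_1$ is non-zero on $X_0$.

\begin{mlem}\label{lem:regular}
If $\phi_1$ is regular at the generic point of $X_0$, the defect is zero. In particular, every collision for $\mathrm{PGL}_2$ has zero defect.
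\end{mlem}
\begin{proof}
Write $\phi_i=\psi_i\,dz$. Both $\psi_i$ are $A$-points of the regular nilpotent orbit. The orbit map through $\psi_1$ is smooth, so $\psi_2=\Ad(h)\psi_1$ for some $h\in G(A)$ with $h\equiv1\pmod{t^m}$. Apply \eqref{eq:theta}.
\end{proof}

This recovers \cite[Proposition 1.1]{Kj}.

\subsection{Type $\mathsf A_2$ in genus one}

\begin{mprop}\label{prop:A2}
For $G=\mathrm{PGL}_3$ and $g=1$, every collision has zero defect.
\end{mprop}
\begin{proof}
We use the trace form on $\mathfrak{sl}_3$. Choose generators $\omega_i$ of $H^0(X_i,\Omega)$ that agree modulo $t^m$, and write $\phi_i=\psi_i\omega_i$. Then $\psi_i$ is a global section of $\fg_{P_i}$, and $\Theta(\psi_1)-\Theta(\psi_2)$ is a global $1$-form on $X_1\otimes R_m$. Suppose this form is non-zero. By Lemma \ref{lem:regular}, we may assume that $\psi_1\bmod t$ has rank $1$ over $F$.

\emph{Step 1: a normal form.} The matrices
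\[\psi=\begin{pmatrix}w&u&x\\0&-2w&u'\\1&0&w\end{pmatrix}\]
form a Slodowy slice $S$ to the orbit of nilpotent matrices of rank $1$. The action map $G\times S\to\fg$ is smooth. So, after changing the two trivializations by elements that agree modulo $t^m$, we have $\psi_1,\psi_2\in S(A)$.

Such a matrix is nilpotent exactly when $x=-3w^2$ and $uu'=8w^3$. If $w=0$, it lies in the nilradical of a Borel subalgebra defined over $k$, and $\Theta(\psi)=0$. Otherwise write $u=2wa$ and $u'=2wb$, so that $ab=2w$. Let $s$ be the matrix with $w=a=1$. Then
\begin{equation}\label{eq:slice}
\psi=w\,\Ad\bigl(\mathrm{diag}(1,a^{-1},w^{-1})\bigr)s,\qquad\Theta(\psi)=2w\dlog a-dw.
\end{equation}
The logarithmic derivative of a non-zero element of $F((t))$ lies in $A\,dz$. Hence $j=\val w_1=\val w_2$ is less than $m$. With $f=a_1/a_2$ we get
\begin{equation}\label{eq:defectA2}
\Theta(\psi_1)-\Theta(\psi_2)\equiv2w_1\dlog f\pmod{t^m}.
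\end{equation}
Put $c=\max(0,\val(f-1))$. Then $\dlog f\in t^cA\,dz$, so our assumption forces
\[r:=m-j-c>0.\]

We claim that all $a_i$ and $b_i$ lie in $A$. If $a_1$ or $a_2$ does not, then $u_1$ and $u_2$ have valuation less than $j$, so $u_1/u_2\in1+t^{m-j}A$. The same holds for $w_1/w_2$, hence for $f$, contradicting $r>0$. The argument for $b_i$ is the same, since $f=w_1b_2/(w_2b_1)$.

\emph{Step 2: two traces.} For non-zero $x,x'\in F((t))$, write $x\sim x'$ if $x/x'\in1+t^rA$. Consider the column and row vectors
\[\mathbf k_i=(-w_i,b_i,1)^{\mathsf T},\qquad\mathbf l_i=(1,a_i,-w_i).\]
Their entries lie in $A$, and $\psi_i\mathbf k_i=0$, $\mathbf l_i\psi_i=0$, $\psi_i^2=2w_i\mathbf k_i\mathbf l_i$. Put $\epsilon=w_1-w_2\in t^mA$ and $\kappa=(a_1-a_2)(b_1-b_2)$. Direct calculation gives
\begin{align*}
p&:=\mathbf l_1\mathbf k_2=2w_2(f-1)-\epsilon,&pp'&=(w_1+w_2)\kappa-\epsilon^2,\\
p'&:=\mathbf l_2\mathbf k_1=2w_1(f^{-1}-1)+\epsilon,&\mathbf l_1\psi_2\mathbf k_1&=-2w_2\kappa+\epsilon^2.
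\end{align*}
Both $f-1$ and $f^{-1}-1$ have valuation at most $c$. So $p$ and $p'$ have valuation at most $j+c=m-r$. It follows that $\epsilon^2\in t^{2r}pp'A$. As $w_1\sim w_2$, we obtain $\mathbf l_1\psi_2\mathbf k_1\sim-pp'$. Therefore
\begin{equation}\label{eq:traces}
I:=\tr(\psi_1^2\psi_2)\sim-2w_1pp',\qquad J:=\tr(\psi_1^2\psi_2^2)\sim4w_1^2pp'.
\end{equation}

\emph{Step 3: the traces are constant up to $\sim$.} First replace $\psi_2$ by $\mu\,\Ad(h)\psi_2$, where $\mu\in A$ and $h\in\mathrm{GL}_3(A)$ are congruent to $1$ modulo $t^m$. Then $I$ and $J$ become
\[2\mu w_1\,\mathbf l_1h\psi_2h^{-1}\mathbf k_1\qquad\text{and}\qquad4\mu^2w_1w_2\,(\mathbf l_1h\mathbf k_2)(\mathbf l_2h^{-1}\mathbf k_1).\]
The two factors in parentheses agree with $p$ and $p'$ modulo $t^m$. The vectors $\mathbf l_1\psi_2$ and $\psi_2\mathbf k_1$ vanish modulo $t^m$, because $\psi_2\equiv\psi_1$. So $\mathbf l_1h\psi_2h^{-1}\mathbf k_1$ agrees with $\mathbf l_1\psi_2\mathbf k_1$ modulo $t^{2m}$. Hence $I$ and $J$ are unchanged up to $\sim$.

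Next let $\sigma$ be an $R$-automorphism of $A$ that is the identity modulo $t^m$. Then $\sigma(x)/x\in1+t^mA$ for all non-zero $x\in F((t))$. By \eqref{eq:slice}, $\sigma(\psi_2)$ has the form $\mu\,\Ad(h)\psi_2$ just considered.

Now cover $X_0$ by affine open sets $V$. Over each $V$, smoothness lets us lift the isomorphism modulo $t^m$ to an isomorphism between the $t$-adic completions of $(X_1,P_1)$ and $(X_2,P_2)$. With this lift, the two traces are regular functions $I_V,J_V$ on the completion of $X_1$ along $V$. At the generic point, the lift differs from our fixed identification by some $\sigma$ and $h$ as above. Thus $I_V\sim I$ and $J_V\sim J$. The regular functions $t^{-\val I}I_V$ therefore glue modulo $t^r$ to a global function on $X_1\otimes R_r$, that is, to an element of $R_r$. The same holds for $J$. By \eqref{eq:traces},
\[w_1\sim-J/(2I)\sim w_0\qquad\text{for some }w_0\in R.\]

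\emph{Step 4: conclusion.} Since $j+r+c=m$, the form \eqref{eq:defectA2} equals $2w_0\dlog f$ modulo $t^m$. Write $f=t^nf_0\exp(\sum_{i\ge1}t^if_i)$ with $f_i\in F$. The first non-zero coefficient of our global form is then a scalar multiple of $\dlog f_0$ or of some $df_i$. But a non-zero form of either kind has a pole on $X_0$. This is a contradiction.
\end{proof}

\section{Collisions with Non-zero Defect}

Until the last proof of this section, $G$ is simple and adjoint of rank $2$. Let $\alpha,\beta$ be the simple roots, with $\beta$ long, and put $\gamma=\alpha+\beta$. Let $\ell=3,4,5$ in types $\mathsf A_2,\mathsf B_2,\mathsf G_2$ respectively, and let
\[\delta=(\ell-2)\gamma-\beta.\]
This is the root $\alpha$, $2\alpha+\beta$ or $3\alpha+2\beta$. Define cocharacters $\rho,\lambda$ by $\alpha(\rho)=\beta(\rho)=1$ and $\beta(\lambda)=-\alpha(\lambda)=1$; we also view them as elements of $\mathfrak t$. Let $\fg=\bigoplus\fg_j$ be the grading by $\rho$, let $N_3\subset B$ be the normal subgroup with Lie algebra $\fg_{\ge3}$, and choose root vectors $e_\epsilon\in\fg_\epsilon$.

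\subsection{A surface of nilpotent elements}

\begin{mlem}\label{lem:normal}
Let $e=e_{-\alpha}+e_{-\beta}+e_{-\gamma}$. There is $n\in N(k)$ such that
\[s:=\Ad(n)e=e_{-\gamma}+s_0+s_\beta+s_\gamma+s_\delta,\]
with $s_\epsilon\in\fg_\epsilon$ for $\epsilon=\beta,\gamma,\delta$, with $s_0\in\mathfrak t$, and with $\langle s_0,\lambda\rangle\ne0$.
\end{mlem}
\begin{proof}
For $j\ge-1$, conjugation by $\exp\xi$ with $\xi\in\fg_{j+2}$ adds $[\xi,e_{-\gamma}]$ in degree $j$ and does not change lower degrees. We use this for $j=-1,0,1,\dots$ in turn. It removes the component of degree $-1$ and moves the component of degree $0$ into $k\lambda$. It also removes the component along each positive root $\epsilon$ for which $\epsilon+\gamma$ is a root. The remaining positive roots are $\beta,\gamma,\delta$, together with $3\alpha+\beta$ in type $\mathsf G_2$.

The first conjugation uses $\xi=ae_\alpha+be_\beta$ with $[\xi,e_{-\gamma}]=-e_{-\alpha}-e_{-\beta}$, so $ab\ne0$. It produces $-\frac12[\xi,[\xi,e_{-\gamma}]]$ in degree $0$. The later ones change this only by a multiple of $\gamma^\vee$, which is orthogonal to $\lambda$. Thus
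\[\langle s_0,\lambda\rangle=-\tfrac12\langle[[\lambda,\xi],\xi],e_{-\gamma}\rangle=ab\,\langle[e_\alpha,e_\beta],e_{-\gamma}\rangle\ne0.\]
In type $\mathsf G_2$, finally conjugate by the root subgroup of $3\alpha+\beta$. It fixes $e_{-\gamma},s_\gamma,s_\delta$ and moves $s_\beta$ by an element of $\fg_\delta$. Since $(3\alpha+\beta)(s_0)\neq0$, it can remove the component along $3\alpha+\beta$.
\end{proof}

Let $\tau:\Gm^2\to T$ be the homomorphism with $\gamma(\tau(w,u))=w$ and $\beta(\tau(w,u))=u/w$. We obtain nilpotent elements
\begin{equation}\label{eq:psi}
\psi(w,u):=w\,\Ad(\tau(w,u))s=e_{-\gamma}+ws_0+us_\beta+w^2s_\gamma+w^\ell u^{-1}s_\delta.
\end{equation}
We have $\tau(w,fu)=\lambda(f)\tau(w,u)$. So for rational functions $w,u,f$, formula \eqref{eq:theta} gives
\begin{equation}\label{eq:difference}
\psi(w,fu)-\psi(w,u)\in\fn,\qquad\Theta(\psi(w,fu))-\Theta(\psi(w,u))=\langle s_0,\lambda\rangle\,w\dlog f.
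\end{equation}

\begin{mlem}\label{lem:rees}
Let $P_1,P_2$ be $B$-bundles on a curve $X$ over $k$, and let $\phi_i$ be a nilpotent global section of $(\fg_{\ge-2})_{P_i}\otimes\Omega$. Suppose both bundles are trivialized on a dense open set in such a way that
\begin{enumerate}
\item the resulting identification of $P_1/N_3$ with $P_2/N_3$ extends over $X$;
\item $\phi_1-\phi_2$ takes values in $\fn$, and $\Theta(\phi_1)\ne\Theta(\phi_2)$.
\end{enumerate}
Then there is a collision of order $3$ on the constant curve $X_R$ with non-zero defect.
\end{mlem}
\begin{proof}
Conjugation by $\rho(t)$ extends to a homomorphism $B_R\to G_R$, which factors through $B/N_3$ modulo $t^3$. Inducing $P_1,P_2$ along it gives two $G$-bundles on $X_R$, and (1) identifies them modulo $t^3$. The equivariant map
\[t^2\Ad(\rho(t)):\fg_{\ge-2}\otimes R\to\fg\otimes R\]
turns $\phi_1,\phi_2$ into nilpotent Higgs fields on these bundles. It sends $\fn$ to zero modulo $t^3$. So the two fields agree modulo $t^3$ on the given open set, and hence everywhere. Since $\rho(t)$ is constant along the curve, the defect is $t^2(\Theta(\phi_1)-\Theta(\phi_2))$.
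\end{proof}

\subsection{Type $\mathsf A_2$ in genus at least two}

\begin{mprop}\label{prop:exA2}
For $G=\mathrm{PGL}_3$ and every $g\ge2$, there is a collision with non-zero defect whose special fiber lifts to $\mathrm{SL}_3$.
\end{mprop}
\begin{proof}
Let $X$ be the curve $y^2=x^{2g+2}+1$, and put $\omega=dx/y$ and $f=y+x^{g+1}$. The function $f$ is a unit on the affine part. It has a pole of order $g+1$ at one point at infinity, $\infty_+$, and a zero of order $g+1$ at the other, $\infty_-$. At both points $z=1/x$ is a coordinate and $\omega$ vanishes to order $g-1$.

On the affine part take the trivial $T$-bundle, with $\phi_1=\psi(1,1)\omega$ and $\phi_2=\psi(1,f)\omega$. Extend the bundle over $\infty_\pm$ by the transition function $\tau(z^{g-1},u_\pm)$, where $u_+=z^{3g-3}$ and $u_-=1$. In the new frames the two fields are, up to a unit,
\[\psi(z^{g-1},u_\pm)\,dz\qquad\text{and}\qquad\psi(z^{g-1},fu_\pm)\,dz.\]
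As $g+1\le3g-3$, the orders of $u_\pm$ and $fu_\pm$ lie between $0$ and $3g-3$. So both fields are regular by \eqref{eq:psi}. By \eqref{eq:difference}, Lemma \ref{lem:rees} applies, with both $P_i$ induced from this $T$-bundle. The degree of the $T$-bundle is $(g-1)\rho$ up to sign, because $\tau(z^{2g-2},z^{3g-3})=\rho(z^{g-1})$. This lies in the coroot lattice, so the bundle lifts to $\mathrm{SL}_3$.
\end{proof}

\subsection{Types $\mathsf B_2$ and $\mathsf G_2$ in positive genus}

\begin{mprop}\label{prop:exB2}
For $G$ of type $\mathsf B_2$ or $\mathsf G_2$ and every $g\ge1$, there is a collision with non-zero defect whose special fiber lifts to the simply connected cover.
\end{mprop}
\begin{proof}
Let $E$ be the genus $1$ curve $y^2=w^4+1$. Let $V_0$ be its affine part and $V_\infty$ the complement of the zeros of $w$. Put
\[u_1=y-1,\qquad u_2=y+1,\qquad f=u_2/u_1,\qquad\psi_i=\psi(w,u_i).\]
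Since $u_1u_2=w^4$ and $\ell\ge4$, both $\psi_i$ are regular on $V_0$. On $V_0\cap V_\infty$ the functions $w,u_1,u_2$ are units. With $n$ as in Lemma \ref{lem:normal}, let $P_i$ be the $B$-bundle with transition function
\[b_i=\tau(w,u_i)\,n\,\rho(w)^{-1}.\]
Then
\[\Ad(b_i)^{-1}\psi_i=w\,\Ad(\rho(w))e=e_{-\alpha}+e_{-\beta}+w^{-1}e_{-\gamma}\]
is regular on $V_\infty$. So $\phi_i=\psi_i\,dw/y$ is a global section of $(\fg_{\ge-2})_{P_i}\otimes\Omega$.

We check the hypotheses of Lemma \ref{lem:rees} for the trivializations on $V_0$. We have
\[b_1^{-1}b_2=\rho(w)\,\bigl(n^{-1}\lambda(f)n\bigr)\,\rho(w)^{-1}.\]
Write $n^{-1}\lambda(f)n=\exp(\sum_{j\ge1}\xi_j(f))\,\lambda(f)$. Each $\xi_j$ is a $\fg_j$-valued Laurent polynomial vanishing at $f=1$. Modulo $N_3$, the element $b_1^{-1}b_2$ equals
\[\exp\bigl(w\,\xi_1(f)+w^2\xi_2(f)\bigr)\,\lambda(f).\]
This is regular on $V_\infty$, because there $f$ is a unit and both $w^{-1}$ and $w^2(f-1)=2w^2/(y-1)$ are regular. This proves (1). Hypothesis (2) follows from \eqref{eq:difference}, since $w\dlog f=-4\,dw/y$.

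Finally, pull the collision back along a connected double cover $X\to E$ with $2g-2$ branch points. Then $X$ has genus $g$, and the defect remains non-zero. The topological type of the bundle in $\pi_1(G)$ is doubled, so it becomes trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We use Proposition \ref{prop:criterion} and Lemma \ref{lem:groups}. For $g=0$ there are no non-zero quadratic differentials. In cases (2) and (3), all defects vanish by Lemma \ref{lem:regular} and Proposition \ref{prop:A2}.

Conversely, a connected Dynkin diagram other than $\mathsf A_1,\mathsf A_2,\mathsf G_2$ contains $\mathsf B_2$ or $\mathsf A_3$. As $\mathfrak{sp}_4\subset\mathfrak{sl}_4$, every simple Lie algebra not of type $\mathsf A_1$ or $\mathsf A_2$ contains one of type $\mathsf B_2$ or $\mathsf G_2$. If $G$ has such a factor and $g\ge1$, apply Proposition \ref{prop:exB2}. If it has a factor of type $\mathsf A_2$ and $g\ge2$, apply Proposition \ref{prop:exA2}.
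\end{proof}

\section{Automorphic Sheaves in Genus One}\label{sec:one}

From now on $k=\CC$, and a sheaf is a complex of sheaves of $\CC$-vector spaces in the classical topology. We use the following facts from \cite{KS}; see \cite{RoS} and \cite[Section 2.2]{AI} for unbounded complexes. First,
\begin{equation}\label{eq:KS}
\sing(\cF\otimes\cG)\subset\sing(\cF)\hplus\sing(\cG),\qquad\sing(\sHom(\cF,\cG))\subset(-\sing(\cF))\hplus\sing(\cG)
\end{equation}
by \cite[Corollary 6.4.5]{KS}. Second, the singular support of a sequential limit or colimit lies in the closure of the union of the singular supports of the terms. We also use the formulas of \cite[Section 5.4]{KS} for submersions, closed embeddings and open sets with smooth boundary.

\subsection{Contracting actions}
Let $U$ be a complex manifold, and let $\Gm$ act on $W=U\times\CC^n$ through a linear action on $\CC^n$ with positive weights. Let $\pi:W\to U$ be the projection, $i:U\to W$ the zero section, and $j$ the inclusion of its complement.

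\begin{mlem}\label{lem:contract}
Let $\cK$ be an equivariant sheaf on $W$, and let $\eta\in T^*_uU$.
\begin{enumerate}
\item If $\pi^*\eta$ lies in $\sing(j_!j^*\cK)\cup\sing(j_*j^*\cK)$ at $(u,0)$, then it lies in $\sing(\cK)$ at $(u,y)$ for some $y\neq0$.
\item If $\eta\in\sing(i^*\cK)\cup\sing(i^!\cK)$, then $\pi^*\eta$ lies in $\sing(\cK)$ at $(u,y)$ for some $y$.
\end{enumerate}
\end{mlem}
\begin{proof}
Let $\varrho$ be the smooth function on $\CC^n\setminus\{0\}$ that vanishes on the unit sphere and satisfies $\varrho(c\cdot y)=\varrho(y)+\log c$ for $c>0$. Let $\mathsf e$ be the vector field generating the action of $\mathbb R_{>0}$. The set $\sing(\cK)$ is invariant and annihilates $\mathsf e$, whereas $d\varrho(\mathsf e)=1$. Hence the $!$- and $*$-extensions of $\cK|_{\{\varrho>-a\}}$ to $W$ have singular support in $\sing(j^*\cK)+\mathbb R\,d\varrho$, by \cite[Proposition 5.4.8]{KS}. As $a\to\infty$, their colimit and limit are $j_!j^*\cK$ and $j_*j^*\cK$.

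So in (1) there are covectors $(u_l,y_l;\eta_l,\xi_l)\in\sing(\cK)$ with $y_l\ne0$, and real numbers $c_l$, such that
\[(u_l,y_l,\eta_l)\to(u,0,\eta),\qquad\xi_l+c_l\,d\varrho\to0.\]
Use the action to move $y_l$ to the unit sphere. This preserves $d\varrho$ and shrinks covectors on $\CC^n$, so we still have $\xi_l+c_l\,d\varrho\to0$. Evaluating on $\mathsf e$ gives $c_l\to0$, and hence $\xi_l\to0$. Any limit point $y$ of the $y_l$ on the sphere proves (1). Part (2) follows from (1) and the triangles $j_!j^*\cK\to\cK\to i_*i^*\cK$ and $i_*i^!\cK\to\cK\to j_*j^*\cK$.
\end{proof}

\begin{mlem}\label{lem:linear}
Let $Q\subset G$ be a parabolic subgroup with Levi subgroup $M$ and nilradical $\fu$. Let $U\to\Bun_M$ be a smooth chart on which $H^0(X,\fu_{P_M})=0$. Then, locally on $U$, the space $W=U\times_{\Bun_M}\Bun_Q$ has the above form. The zero section parametrizes the $Q$-bundles induced from $M$, and every sheaf pulled back from $\Bun_Q$ is equivariant.
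\end{mlem}
\begin{proof}
Let $\Gm$ act on $Q$ by conjugation through a central cocharacter of $M$ with positive weights on $\fu=\bigoplus\fu_l$. This induces an action on $W$ over $U$. The map to $\Bun_Q$ is invariant, because the automorphisms are inner. The weight filtration of the unipotent radical makes $W$ a tower of equivariant torsors under the vector bundles $H^1(X,(\fu_l)_{P_M})$. When $U$ is affine, these torsors are equivariantly trivial.
\end{proof}

\subsection{Semistable bundles}

\begin{mlem}\label{lem:ss}
For $g=1$ and any $G$, the cone $\Nilp\hplus\Nilp$ is non-characteristic over the semistable locus.
\end{mlem}
\begin{proof}
The cone and the semistable locus are pulled back along the smooth map $\Bun_G\to\Bun_{G_{\mathrm{ad}}}$, so we may assume $G$ is adjoint. The bundles carrying a characteristic covector of the cone form a closed set, and every semistable bundle specializes to a polystable one. So we work near a polystable bundle $P_0$ on $\CC/(\mathbb Z+\tau_0\mathbb Z)$. By \cite{RaS} it is flat, with commuting monodromies $a,b$ in a compact subgroup of $G$.

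Let $\mathfrak l\subset\fg$ be the common centralizer of $a$ and $b$. For $\tau$ near $\tau_0$ and $\xi\in\mathfrak l$ near $0$, take the flat bundle on $\CC/(\mathbb Z+\tau\mathbb Z)$ with monodromies $a$ and $b\exp\xi$. The bundle $\fg_{P_0}$ is the sum of $\mathfrak l\otimes\cO$ and non-trivial line bundles of degree $0$. So $\mathfrak l\to H^1(\fg_{P_0})$ is an isomorphism, and the family is a smooth analytic chart of $\Bun_G$.

A Higgs field on a member of this family has a Fourier expansion $\sum_\mu\psi_\mu e^{2\pi i\mu z}dz$. Here $\mu$ runs through the discrete set of real numbers for which $e^{2\pi i\mu}$ is an eigenvalue of $\Ad(a)$, and
\[\Ad(b\exp\xi)\psi_\mu=e^{2\pi i\mu\tau}\psi_\mu.\]
For small $\xi$, all eigenvalues of $\Ad(b\exp\xi)$ have absolute value close to $1$, so only $\mu=0$ occurs. Thus Higgs fields are constant in flat frames. By \eqref{eq:lift}, every $v\in\Nilp$ vanishes on the image of the connection $T_X\to\At(P)$.

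The deformation $\partial_\tau$ preserves the monodromy, so its class in $H^1(\At(P))$ comes from $H^1(T_X)$ through this connection. Hence all covectors in $\Nilp$ have zero $d\tau$-component in our chart. By \eqref{eq:arcs}, the same is true for the completed sum.
\end{proof}

\subsection{Induction on the Harder--Narasimhan type}

\begin{mprop}\label{prop:genusone}
Let $g=1$ and let $G$ be arbitrary. If $\cF$ and $\cG$ are automorphic, then $\cF\otimes\cG$ and $\sHom(\cF,\cG)$ are non-characteristic.
\end{mprop}
\begin{proof}
We argue at a bundle $P$, by induction on its Harder--Narasimhan type. Let $Q^+$ be its Harder--Narasimhan parabolic, $P_M$ the associated semistable bundle for the Levi subgroup $M$, and $Q$ the opposite parabolic, with nilradical $\fu$. The bundle $\fu_{P_M}$ is a sum of semistable bundles of negative slope. As $g=1$, both $H^0(\fu_{P_M})$ and $H^1(\fu_{P_M}^\vee)$ vanish. Therefore $P$ is induced from $P_M$. Moreover, Lemma \ref{lem:linear} applies to a connected chart $U$ of the semistable locus of $\Bun_M$ through $P_M$, and $W\to\Bun_G$ is smooth. We pull all sheaves back to $W$.

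The stratum of $P$ is smooth of codimension $h^1(\fu_{P_M})=n$. Its preimage in $W$ contains $U$, which has the same codimension, so $U$ is open in this preimage. The preimage is invariant and every orbit accumulates on $U$, so it equals $U$. By semicontinuity, all points of $W\setminus U$ have strictly smaller type. By induction and Lemma \ref{lem:contract}(1), the sheaves $j_!j^*(\cF\otimes\cG)$ and $j_*j^*\sHom(\cF,\cG)$ are non-characteristic. It remains to treat
\[i^*(\cF\otimes\cG)=i^*\cF\otimes i^*\cG\qquad\text{and}\qquad i^!\sHom(\cF,\cG)=\sHom(i^*\cF,i^!\cG).\]
By \eqref{eq:KS} and Lemma \ref{lem:ss} for $M$, it suffices to show that $i^*$ and $i^!$ of an automorphic sheaf have singular support in the universal nilpotent cone of $M$. This is an easy instance of the behavior of constant terms studied in \cite{FK}, and we check it directly.

Let $v_M=(\phi_M,q_M)$ lie in one of these singular supports. By Lemma \ref{lem:contract}(2), there are a $Q$-bundle $P_Q$ and a covector $v=(\phi,q)\in\Nilp$ for $G$ such that $v$ and $v_M$ have the same pullback to $\At(P_Q)$. Then $\phi$ takes values in $\fu^\perp=\mathfrak q$, and $\phi_M$ is its image in $\mathfrak m$. In particular $\phi_M$ is nilpotent. Choose a rational trivialization of $P_Q$ in which $\phi_M$ lies in the nilradical of a constant Borel subalgebra of $\mathfrak m$. Then $\phi$ lies in the nilradical of a constant Borel subalgebra of $\fg$. So $q_M=q=0=\Theta(\phi_M)$, and $v_M$ is nilpotent by \eqref{eq:lift}.
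\end{proof}

\section{Counterexamples for Automorphic Sheaves}

In this section $g\ge2$ and $G$ has a simple factor of rank at least $2$. Let $Q\supset B$ be a parabolic subgroup, and let $p:\Bun_Q^\mu\to\Bun_G$ be the map from a connected component of $\Bun_Q$. The Eisenstein sheaf $\Eis_Q^\mu=p_!\CC$ is constructible.

\begin{mthm}[{\cite[Section 4.1]{FK}}]\label{thm:FK}
The sheaf $\Eis_Q^\mu$ has singular support in $\Nilp$.
\end{mthm}

In \cite{FK} the derived group is assumed to be simply connected. In general, choose an extension $G'\to G$ by a central torus such that $G'$ has this property. The map $\Bun_{G'}\to\Bun_G$ is smooth and surjective, and pullback along it respects $\Nilp$ and $\Bun_Q$. So the statement holds for $G$.

If $g\ge3$, let $X_0$ be any hyperelliptic curve. If $g=2$, let $X_0$ be a smooth curve $y^2=q_1q_2q_3$ with $q_1,q_2,q_3$ linearly dependent quadratics, for example $q_i=x^2-i$. We say a sheaf is non-characteristic \emph{at $X_0$} if it has no characteristic covector over the point $X_0$ of $\Mg$.

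\begin{mprop}\label{prop:eis}
There are $Q,\mu,\nu$ such that $\Eis_B^\nu\otimes\Eis_Q^\mu$ is not non-characteristic at $X_0$.
\end{mprop}

\subsection{Restriction to torus bundles}
Let $M$ be the Levi subgroup given by two adjacent nodes of the Dynkin diagram. Its adjoint group $H$ is simple of rank $2$; let $T_H$ be the image of $T$ in $H$. Choose a cocharacter $\nu$ orthogonal to the roots of $M$, with $\alpha(\nu)>2g-2$ for all other positive roots $\alpha$. Let $Z\subset\Bun_T^\nu$ and $Z_H\subset\Bun_{T_H}^0$ be the open substacks on which the line bundles attached to the roots of $M$ are all non-trivial. The map $Z\to Z_H$ is smooth and surjective.

\begin{mlem}\label{lem:restrict}
If $\Eis_B^\nu\otimes\cG$ is non-characteristic at $X_0$, then so is $\cG|_Z$.
\end{mlem}
\begin{proof}
At a $B$-bundle lying over $Z$ we have $H^0(X,(\fg/\mathfrak b)_{P_B})=0$. So $p:\Bun_B^\nu\to\Bun_G$ is unramified there. In a chart, a small analytic neighborhood of this bundle embeds as a closed submanifold of an open subset of the target. Since $p$ is separated, the neighborhood is open and closed in the preimage of that subset. Hence the pushforward of $p^*\cG$ under this closed embedding is a direct summand of $\Eis_B^\nu\otimes\cG=p_!p^*\cG$. It follows that $p^*\cG$ is non-characteristic at $X_0$ on the preimage of $Z$.

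By the choice of $\nu$, the map $\Bun_{B\cap M}^\nu\to\Bun_B^\nu$ is smooth. So the same holds on the preimage of $Z$ in $\Bun_{B\cap M}^\nu$. There Lemma \ref{lem:linear} applies to the Borel subgroup $B\cap M$ of $M$, and we conclude by Lemma \ref{lem:contract}(2).
\end{proof}

In types $\mathsf A_2$ and $\mathsf G_2$, let $\cP$ be the variety of Borel subgroups of $H$. For $H=\mathrm{SO}_5$, let $\cP$ be the quadric of isotropic lines. Let $Y_d\to Z_H$ parametrize the sections of the associated $\cP$-bundle that have degree $d$ for the relative anticanonical bundle. This map is quasi-projective. Let $\cK_d$ be the $!$-pushforward of the constant sheaf on $Y_d$. Finally, let $Q\subset MB$ be the parabolic subgroup with $MB/Q=\cP$.

\begin{mlem}\label{lem:Kd}
If $\Eis_B^\nu\otimes\Eis_Q^\mu$ is non-characteristic at $X_0$ for all $\mu$, then so is $\cK_d$ for all $d$.
\end{mlem}
\begin{proof}
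Consider the $G$-bundle induced from a point of $Z$. The space of its $MB$-reductions is separated over $Z$. It is unramified along the tautological reduction, since the negative roots outside $M$ give line bundles of negative degree. So the tautological reduction is open and closed in this space. The $Q$-reductions refining it are the sections of the $\cP$-bundle. By base change, the pullback of $\cK_d$ to $Z$ is a direct summand of a finite sum of sheaves $\Eis_Q^\mu|_Z$. Apply Lemma \ref{lem:restrict}.
\end{proof}

\subsection{The trace of a Chevalley involution}
Let $\vartheta$ be an involution of $H$ acting by inversion on $T_H$, and put $\Gamma=T_H[2]\cong(\mathbb Z/2)^2$. Then $\vartheta$ acts on $\cP$ and commutes with $\Gamma$. Since $H$ is adjoint, every root is non-trivial on $\Gamma$. So a connected $\Gamma$-torsor on a curve induces a point of $Z_H$.

Fix such a torsor on $X_0$. Let $X_s$ be a deformation of $X_0$ over a small disc. The torsor extends uniquely to a torsor $\widetilde X_s\to X_s$. Let $\chi_d(s)$ be the Euler characteristic of the space of sections of $\widetilde X_s\times^\Gamma\cP$ that have degree $d$ and lie in $\widetilde X_s\times^\Gamma\cP^\vartheta$.

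\begin{mlem}\label{lem:trace}
If $\cK_d$ is non-characteristic at $X_0$, then $\chi_d(s)=\chi_d(0)$ for all small $s$.
\end{mlem}
\begin{proof}
Choose a section of the family. Let $\mathcal J$ be the family of abelian varieties classifying $T_H$-bundles of degree $0$ trivialized along this section. The torsors $\widetilde X_s$ give a $2$-torsion section $\sigma$ of $\mathcal J$. Near $\sigma$, the pullback $\cK$ of $\cK_d$ is non-characteristic over the disc, so it has no vanishing cycles.

The involution $\vartheta$ acts on $\mathcal J$ by $-1$. It acts compatibly on the pullback of $Y_d$, and hence on $\cK$. On the fiber over $\sigma(s)$ it acts through its action on $\cP$. By the Lefschetz formula for an automorphism of finite order,
\[\tr(\vartheta,\cK_{\sigma(s)})=\chi_d(s).\]
Choose exponential coordinates $(s,y)$ centered on $\sigma$, so that $\vartheta(s,y)=(s,-y)$. Let $\mathbb B$ be a small closed ball around $y=0$. For $s$ small relative to its radius, the absence of vanishing cycles gives an equivariant isomorphism
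\[\cK_{\sigma(0)}\cong R\Gamma(\{s\}\times\mathbb B,\cK).\]
Compute the trace on the right using an invariant triangulation adapted to $\cK$. The involution fixes no cell other than the origin, so the trace is $\tr(\vartheta,\cK_{\sigma(s)})$.
\end{proof}

Let $C$ be the conic $x_1^2+x_2^2+x_3^2=0$, with $\Gamma$ acting on the coordinates through its three non-trivial characters. Every faithful action of $\Gamma$ on $\mathbb P^1$ is isomorphic to this one.

\begin{mlem}\label{lem:fixed}
The variety $\cP^\vartheta$ has a $\Gamma$-stable connected component. Every such component is equivariantly isomorphic to $C^r$, where $r=1$ in types $\mathsf A_2,\mathsf B_2$ and $r=2$ in type $\mathsf G_2$.
\end{mlem}
\begin{proof}
For $\mathrm{PGL}_3$, take $\vartheta$ to be the inverse transpose. A fixed flag consists of an isotropic line and its orthogonal plane. These flags form a conic, on which $\Gamma$ acts by sign changes.

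For $\mathrm{SO}_5$, use the form $x_0^2+x_1^2+y_1^2+x_2^2+y_2^2$ and the torus rotating the two planes $(x_i,y_i)$. Let $\vartheta$ change the signs of $y_1$ and $y_2$. The fixed locus consists of the conic $y_1=y_2=0$, on which $\Gamma$ acts faithfully, and two points, which $\Gamma$ exchanges.

In type $\mathsf G_2$, the group $K=H^\vartheta$ is connected, contains $\Gamma$, and has Lie algebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The variety $\cP^\vartheta$ is non-empty, as $\vartheta$ is inner. Its tangent space at $\mathfrak b$ is $\mathfrak k/(\mathfrak k\cap\mathfrak b)$. So each component is a projective $K$-orbit with solvable stabilizer, that is, $\mathbb P^1\times\mathbb P^1$. The vectors $e_\alpha+\vartheta e_\alpha$ span $\mathfrak k$, so $\mathfrak k^\Gamma=0$. A cyclic subgroup of $\mathrm{PGL}_2$ has non-zero invariants in $\mathfrak{sl}_2$. Hence $\Gamma$ acts faithfully on both factors.
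\end{proof}

\subsection{Sections of a conic bundle}
Let $\widetilde X\to X$ be a connected $\Gamma$-torsor, and let $\eta_1,\eta_2,\eta_3$ be the associated non-trivial $2$-torsion line bundles. A section of $\widetilde X\times^\Gamma C$ is given by a line bundle $L$ and, up to a common scalar, sections
\[x_i\in H^0(X,L\otimes\eta_i),\qquad x_1^2+x_2^2+x_3^2=0,\]
with no common zero. Since $\cO(1)|_C\cong T_C$, the normal bundle of the section is $L$. Let $\Sigma_n(X)$ be the scheme of sections with $\deg L=n$.

The equivariant map $\widetilde X\to C$ defined by a section is non-constant, because $\Gamma$ has no fixed point on $C$. So the $x_i^2$ are pairwise independent and span a pencil in $H^0(L^2)$. In particular $\Sigma_n(X)$ is empty for $n\le0$. If $n=1$, then $X$ is hyperelliptic, the $x_i$ vanish at three distinct Weierstrass points $p_i$, and
\begin{equation}\label{eq:triple}
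\eta_1=\cO(p_2-p_3),\qquad\eta_2=\cO(p_3-p_1),\qquad\eta_3=\cO(p_1-p_2).
\end{equation}
Conversely, a triple satisfying \eqref{eq:triple} gives four points of $\Sigma_1(X)$, with $L=\cO(p_1)\otimes\eta_1$.

\begin{mlem}\label{lem:count}
Put $n_0=1$ if $g\ge3$ and $n_0=2$ if $g=2$. The torsor on $X_0$ and the deformation $X_s$ can be chosen so that $\Sigma_n(X_s)$ is empty for all $s$ and all $n<n_0$, and
\[|\chi(\Sigma_{n_0}(X_s))|\ne|\chi(\Sigma_{n_0}(X_0))|\qquad\text{for }s\ne0.\]
\end{mlem}
\begin{proof}
For $g\ge3$, define the torsor by \eqref{eq:triple}, and take $X_s$ non-hyperelliptic for $s\ne0$. Then $\Sigma_1(X_0)$ is finite and non-empty, while $\Sigma_1(X_s)$ is empty.

For $g=2$, deform the quadratics $q_i$ so that they are linearly independent for $s\ne0$. On $X=X_s$, let $D_i$ be the sum of the two Weierstrass points where $q_i$ vanishes, and put $\eta_i=\cO(D_i)\otimes\Omega^{-1}$. In genus $2$, the non-trivial $2$-torsion line bundles correspond bijectively to the pairs of Weierstrass points. Our three pairs are disjoint, so \eqref{eq:triple} cannot hold, and $\Sigma_1(X)$ is empty.

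The square of the section of $\Omega\otimes\eta_i$ is a multiple of $q_i\in H^0(\Omega^{\otimes2})$. So a point of $\Sigma_2(X)$ with $L\cong\Omega$ exists exactly when the $q_i$ are dependent, and there are only finitely many. At such a point the tangent space $H^0(L)$ has dimension $2$. At all other points $H^1(L)=0$, and $\Sigma_2(X)$ is a smooth curve.

The parity of $n$ depends only on the topological type of the conic bundle, and $n=2$ occurs on $X_0$. So the conic bundle on $X$ is $\mathbb P(V)$ with $\det V\cong\cO$. It has no section with $n\le0$, so $V$ is stable. A point of $\Sigma_2(X)$ is a line subbundle $\mathcal L^{-1}\subset V$ with $\mathcal L\in\mathrm{Pic}^1(X)$. By stability, every non-zero section of $V\otimes\mathcal L$ is nowhere vanishing. As this bundle has degree $2$, it follows that $h^0(V\otimes\mathcal L)\le1$. Hence, locally on $\mathrm{Pic}^1(X)$, its cohomology is computed by a map of line bundles. This identifies the scheme $\Sigma_2(X)$ with the theta divisor
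\[D=\{\mathcal L:H^0(V\otimes\mathcal L)\ne0\}\subset\mathrm{Pic}^1(X)\]
of Narasimhan and Ramanan \cite{NR}. Its class is twice the principal polarization, so $D^2=8$. By the previous paragraph, $D$ is singular exactly when $s=0$.

The traceless endomorphisms of $V$ form the bundle $\eta_1\oplus\eta_2\oplus\eta_3$, so stability gives $V\otimes\eta_i\cong V$. Thus $D$ is invariant under translation by the $\eta_i$. It descends along an \'etale map of degree $4$ to a divisor of self-intersection $2$ on an abelian surface. Such a divisor is either a smooth curve of genus $2$ or the union of two elliptic curves meeting in one point \cite[Corollary 11.8.2]{BL}. Therefore $\chi(\Sigma_2(X_s))=-8$ for $s\ne0$, and $\chi(\Sigma_2(X_0))=-4$.
\end{proof}

The degree $4$ quotient in this proof is the classical Richelot isogeny; see \cite{DL}.

\begin{proof}[Proof of Proposition \ref{prop:eis}]
Use the data of Lemma \ref{lem:count}. Since $\widetilde X_s$ is connected, a section of $\widetilde X_s\times^\Gamma\cP^\vartheta$ takes values in a $\Gamma$-stable component. By Lemma \ref{lem:fixed} this component is $C^r$, so the section is a point of some $\Sigma_{n_1}(X_s)\times\dots\times\Sigma_{n_r}(X_s)$ with all $n_l\ge n_0$. The anticanonical bundle of $\cP$ has positive multidegree $(a_1,\dots,a_r)$ on the component, and the section has degree $\frac12\sum a_ln_l$.

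Let $a$ be the least value of $\sum a_l$ among the $\Gamma$-stable components, and let $c\ge1$ be the number of components attaining it. For $d=an_0/2$ we obtain
\[\chi_d(s)=c\,\chi(\Sigma_{n_0}(X_s))^r.\]
This differs from $\chi_d(0)$ for $s\ne0$. By Lemma \ref{lem:trace}, $\cK_d$ is not non-characteristic at $X_0$, and Lemma \ref{lem:Kd} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
If $g=0$, or if every simple factor has type $\mathsf A_1$, then (1) and (2) follow from Theorem \ref{thm:cone} and \eqref{eq:KS}. For $g=1$ they are Proposition \ref{prop:genusone}.

Suppose (3) fails, and take $\cF=\Eis_B^\nu$ and $\cG=\Eis_Q^\mu$ from Proposition \ref{prop:eis}. These sheaves are constructible, and they are automorphic by Theorem \ref{thm:FK}. So (1) fails. Verdier duality $\mathbb D$ preserves the singular support of a constructible sheaf. Hence $\mathbb D\cG$ is automorphic, while $\sHom(\cF,\mathbb D\cG)=\mathbb D(\cF\otimes\cG)$ has a characteristic covector. So (2) fails as well.
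\end{proof}

\end{document}
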